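\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\N}{\mathbb N}
\newcommand{\calF}{\mathcal F}
\newcommand{\calD}{\mathcal D}
\newcommand{\calM}{\mathcal M}
\newcommand{\calE}{\mathcal E}
\newcommand{\calN}{\mathcal N}
\newcommand{\LCM}{\operatorname{lcm}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\toP}{\xrightarrow{\Pp}}
\newcommand{\tod}{\xrightarrow{d}}

\title[Random Least Common Multiples at All Densities]
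{The Phase Diagram of Random Least Common Multiples with Memory at All Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fluctuations of the logarithmic least common multiple of a
subset of $\{1,\ldots,n\}$ selected by a correlated Bernoulli process, for
every memory parameter $a<1$ and every sequence of retention probabilities
$\theta_n$. The limits are functional. Between the two Poisson-type
boundaries, the centered process is asymptotically the sum of a Gaussian
arithmetic term and an independent multiple of the retained count. For
$a>1/2$, stable laws of index $1/a$ appear as $\theta_n\to0$ or $1$, and a
Gaussian-to-stable transition occurs when $n(1-\theta_n)$ has order
$(\log n)^{1/(2a-1)}$. We also identify the Gaussian fluctuation that remains
after the effect of the count is removed. At fixed density, this gives an
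expansion which gains a new term at each value $a=1-1/(2i)$. The proofs rest
on a predictable expansion over all prime powers.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a random set $A_n\subset\{1,\ldots,n\}$, put $T_n:=\log\LCM(A_n)$, where
$\LCM(\varnothing)=1$. In terms of the von Mangoldt function $\Lambda$,
\begin{equation}\label{eq:vm}
   T_n=\sum_{m\le n}\Lambda(m)\1_{\{A_n\cap m\N\ne\varnothing\}}.
\end{equation}
The behavior of $T_n$ is therefore decided by which prime powers have a
multiple in $A_n$.

Suppose first that the integers are kept independently with probability
$\theta_n$. The law of large numbers is due to Cilleruelo, Ru\'e, \v{S}arka
and Zumalac\'arregui \cite{CRSZ}. Alsmeyer, Kabluchko and Marynych \cite{AKM}
considered the three regimes
\begin{equation}\label{eq:three}
   \theta_n\sim\frac\lambda n,\qquad
   \theta_n\equiv\theta\in(0,1),\qquad
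   1-\theta_n\sim\frac{\lambda\log n}{n}.
\end{equation}
They proved a functional central limit theorem in the second and Poisson
limits in the other two. At fixed density, Wang, Yang and Zhou \cite{WYZ1}
added deviation principles and a law of the iterated logarithm. For uniform
samples of a prescribed size $o(n)$, Gaussian limits were found by
Buraczewski, Iksanov and Marynych \cite{BIM}.

The closest work to ours is a second paper of Wang, Yang and Zhou \cite{WYZ2}.
There the selection follows the correlated Bernoulli process of
\cite{DF,Heyde,JJQ}, in which each decision repeats a uniformly chosen earlier
one with probability $a$. They obtained the limit law of $T_n$ in the three
regimes \eqref{eq:three}. Their main theorem shows that, at fixed density, the
scale changes from $\sqrt{n\log n}$ to $n^a$ as $a$ crosses $1/2$. They left
a functional version as an open problem. The regimes \eqref{eq:three} also
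omit nearly all sequences tending to $0$ or $1$, such as
$\theta_n=n^{-1/3}$. This leads to the question: {\it what is the limit of
the process $(T_{\fl{nt}})_{0\le t\le1}$ when the density is arbitrary?}

We answer this question for every $a\in[0,1)$, and we allow the memory
parameter to vary with $n$ as long as it stays away from $1$.
Theorem~\ref{thm:main} covers the whole range between the two boundaries in
\eqref{eq:three}. It contains \cite[Theorem~2.1]{WYZ2} and solves the
functional problem posed there. It also shows that the picture at fixed
density does not persist elsewhere. Weak memory changes the limiting variance
when $\theta_n$ decays like a power of $n$. Strong memory produces stable laws
of infinite variance when $\theta_n\to0$. Near $\theta_n=1$, strong memory is
invisible until the expected number of deletions reaches
$(\log n)^{1/(2a-1)}$. Theorem~\ref{thm:second} finds the Gaussian fluctuation
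that lies beneath the memory term, and Theorem~\ref{thm:boundary} gives the
functional limits at the boundaries.

The fixed-density proofs in \cite{AKM,WYZ2} discard the primes below $\sqrt n$
and use the disjointness of the remaining sets of multiples. This fails for
sparse sets, where those primes contribute to the leading fluctuation. From
\cite{WYZ2} we take the idea of telescoping the products in \eqref{eq:vm},
separating innovations from drift, and projecting the drift onto the count.
We telescope differently, and over all prime powers, so that innovations and
drift carry the same predictable coefficients. The arithmetic then enters
through two averages of these coefficients. For sparse sets we evaluate the
averages by keeping the prime divisors larger than the expected size of the
set, as in \cite{BIM}.

Section~\ref{sec:results} states the results. Section~\ref{sec:main-proof}
proves the main theorem, and Section~\ref{sec:other-proofs} proves the
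second-order and boundary limits. Section~\ref{sec:remarks} records what
remains open. Standard tools are listed in Appendix~\ref{app}.

\section{Model, notation, and main results}\label{sec:results}

The letters $p,p'$ denote primes, $\psi(x)=\sum_{m\le x}\Lambda(m)$, and
$0^0=1$. We write $\Rightarrow$ for weak convergence in the Skorokhod $J_1$
topology on $[0,1]$. A sequence of processes is \emph{$C$-tight} if it is
tight and all its limit points are continuous. The variable $Z$ is standard
normal. Constants $C$ do not depend on $n$ or on the time indices.

Let $\theta_n\in(0,1)$ and $a_n\in[0,1)$. The $n$th row of the model consists
of variables $X_1,\ldots,X_n\in\{0,1\}$ with natural filtration $(\calF_j)$.
We suppress the row index. Put $M_k=X_1+\cdots+X_k$ and $D_k=M_k-k\theta_n$.
The law of the row is given by
\begin{equation}\label{eq:model}
   P_j:=\Pp(X_j=1\mid\calF_{j-1})=\theta_n+\mu_j,\qquad
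   \mu_1:=0,\qquad \mu_j:=\frac{a_nD_{j-1}}{j-1}\quad(j\ge2).
\end{equation}
Thus $\E X_j=\theta_n$ and $P_j\ge(1-a_n)\theta_n$. For $0\le k\le n$, let
\[
   T_k:=\log\LCM\{j\le k:X_j=1\}.
\]
We use the abbreviations
\[
   q_n:=1-\theta_n,\qquad v_n:=\theta_nq_n,\qquad N_n:=nv_n,\qquad
   \ell_n:=\frac{\log(1/\theta_n)}{q_n}=\sum_{r\ge1}\frac{q_n^{r-1}}r,
\]
and
\[
   \gamma_0:=0,\qquad\gamma_k:=\prod_{j=1}^{k-1}\Big(1+\frac{a_n}j\Big)\quad(k\ge1),\qquad
   \Psi_k:=\sum_{m\le k}\Lambda(m)\big(1-q_n^{\fl{k/m}}\big).
\]
The number $\Psi_k$ is the mean of $T_k$ under independent selection.

\subsection{Between the boundaries}

Assume that
\begin{equation}\label{eq:bulk}
   n\theta_n\to\infty,\qquad \frac{nq_n}{\log n}\to\infty,
\end{equation}
and that
\begin{equation}\label{eq:limits}
   a_n\to a\in[0,1),\qquad \theta_n\to\theta\in[0,1],\qquad
   \frac{\log(1/\theta_n)}{\log n}\to\beta\in[0,1].
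\end{equation}
Put $q=1-\theta$ and, if $\theta>0$, $\ell_*=\lim\ell_n$. The arithmetic scale
$s_n$ and the count scale $d_n$ are defined by
\[
   s_n^2:=N_n\ell_n\log n,\qquad
   d_n^2:=\begin{cases}
      N_n,&a<1/2,\\
      N_n\int_1^{N_n}z^{2a_n-2}\dd z,&a=1/2,\\
      N_n^{2a_n},&a>1/2.
   \end{cases}
\]
Set $b_n:=s_n+\ell_nd_n$.

The arithmetic limit $G$ is the continuous centered Gaussian process whose
covariance, for $u\le t$, is
\begin{equation}\label{eq:R}
   R(u,t):=\begin{cases}
      \displaystyle\frac1{\theta\ell_*}\int_0^u
         q^{\fl{t/x}-1}\big(1-q^{\fl{u/x}}\big)\dd x,&\theta>0,\\[3mm]
      \sigma^2(\beta)\,u,&\theta=0,
   \end{cases}
\end{equation}
where
\[
   \sigma^2(\beta):=\begin{cases}
      1-3\beta/2,&0\le\beta\le1/2,\\
      (1-\beta)^2/(2\beta),&1/2\le\beta\le1.
   \end{cases}
\]
For $0<\theta<1$, $G$ is a multiple of the process in \cite{AKM}, and
\[
   \theta q\ell_*R(1,1)=g(q):=\sum_{h\ge1}\frac{q^h(1-q^h)}{h(h+1)}.
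\]
For $\theta=1$, we have $R(u,t)=(u-t/2)_+$.

To describe the count limit, let $1/2<a<1$ for the moment. Denote by
$W_{a,\theta}$ the $L^2$ limit of $D_n/n^a$ in the infinite sequence with
constant parameters $a$ and $\theta\in(0,1)$; see \cite{Heyde,JJQ}. Denote by
$S_a$ the centered, spectrally positive stable variable of index $\alpha=1/a$
with
\begin{equation}\label{eq:stable}
   \E e^{-zS_a}=\exp\Big\{\frac{\pi(\alpha-1)}{\sin\pi(\alpha-1)}\,z^\alpha\Big\},
   \qquad z\ge0.
\end{equation}
With $B$ a standard Brownian motion, define
\begin{equation}\label{eq:Dlimit}
   \calD(t):=t^a\times\begin{cases}
      \int_0^tu^{-a}\dd B(u),&a<1/2,\\
      Z,&a=1/2,\\
      S_a,&a>1/2,\ \theta=0,\\
      (\theta q)^{-a}W_{a,\theta},&a>1/2,\ 0<\theta<1,\\
      -S_a,&a>1/2,\ \theta=1.
   \end{cases}
\end{equation}
Finally, let $K:=1$ if $\theta=0$ and $K:=K_{a,\theta}/\ell_*$ if $\theta>0$,
where
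\[
   K_{a,\theta}:=\sum_{h\ge1}q^{h-1}\big(h^{-a}-(h+1)^{-a}\big)\sum_{r=1}^hr^{a-1}
\]
is the constant introduced in \cite{WYZ2}. In particular, $K=1-2^{-a}$ when
$\theta=1$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:bulk} and \eqref{eq:limits}, and put
$\calD_n(t)=D_{\fl{nt}}/d_n$. Then $T_n/(n\theta_n\ell_n)\toP1$. Moreover,
there are processes $G_n$ such that
\begin{equation}\label{eq:main}
   \sup_{0\le t\le1}\big|T_{\fl{nt}}-\E T_{\fl{nt}}-s_nG_n(t)-K\ell_nD_{\fl{nt}}\big|
   =o_P(b_n)
\end{equation}
and $(G_n,\calD_n)\Rightarrow(G,\calD)$, with $G$ and $\calD$ independent. In
particular, if $\ell_nd_n/b_n\to\omega$, then
\begin{equation}\label{eq:flt}
   \frac{T_{\fl{n\cdot}}-\E T_{\fl{n\cdot}}}{b_n}
   \Rightarrow(1-\omega)G+\omega K\calD.
\end{equation}
The same statements hold with $\Psi_k$ in place of $\E T_k$.
\end{theorem}

The limit in \eqref{eq:flt} is never degenerate. Indeed, $G$ vanishes only
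when $\beta=1$, and then $\omega\ge1/2$ and $K=1$. Also, $\omega=1$ forces
$a\ge1/2$ and hence $K>0$. The next corollary spells out the endpoint laws.

\begin{corollary}\label{cor:phases}
Assume \eqref{eq:bulk}, and write $\overline T_n=T_n-\E T_n$.
\begin{enumerate}[label=(\roman*)]
\item Let $\theta_n\to0$, $a_n\equiv a$, and $\log(1/\theta_n)/\log n\to\beta$. Then
\begin{align*}
   \frac{\overline T_n}{\sqrt{n\theta_n\log(1/\theta_n)\log n}}
      &\tod\calN\Big(0,\sigma^2(\beta)+\frac\beta{1-2a}\Big),&&a<1/2,\\
   \frac{\overline T_n}{\log(1/\theta_n)\sqrt{n\theta_n\log(n\theta_n)}}
      &\tod Z,&&a=1/2,\\
   \frac{\overline T_n}{(n\theta_n)^a\log(1/\theta_n)}&\tod S_a,&&a>1/2.
\end{align*}
\item Let $\theta_n\to1$ and $a_n\equiv a$. Then
\begin{align*}
   \frac{\overline T_n}{\sqrt{nq_n\log n}}&\tod\frac Z{\sqrt2},&&a<1/2,\\
   \frac{\overline T_n}{\sqrt{nq_n\{\frac12\log n+(1-2^{-1/2})^2\log(nq_n)\}}}
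      &\tod Z,&&a=1/2.
\end{align*}
If $a>1/2$ and $(nq_n)^{a-1/2}/\sqrt{\log n}\to\tau$, then, with $Z$ and $S_a$
independent,
\begin{align*}
   \frac{\overline T_n}{\sqrt{nq_n\log n}}
      &\tod\frac Z{\sqrt2}-\tau(1-2^{-a})S_a,&&0\le\tau<\infty,\\
   \frac{\overline T_n}{(nq_n)^a}&\tod-(1-2^{-a})S_a,&&\tau=\infty.
\end{align*}
\item Let $\theta_n\to\theta\in(0,1)$ and $(2a_n-1)\log n\to c\in\mathbb R$. Then
\[
   \frac{\overline T_n}{\sqrt{n\log n}}\tod
   \calN\Big(0,\;g(q)+\theta qK_{1/2,\theta}^2\int_0^1e^{cx}\dd x\Big).
\]
\end{enumerate}
\end{corollary}

For $\theta=0$ and $\beta<1$, the variance $\sigma^2(\beta)s_n^2$ agrees with
the one obtained in \cite{BIM} for samples of fixed size $n\theta_n$. Its
change of form at size $\sqrt n$ was discovered there.

\subsection{Second-order fluctuations}

When $\omega=1$, the error in \eqref{eq:main} may exceed $s_n$. To recover the
arithmetic term, we subtract a nonlinear function of the count. Let
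$g_j:=(\gamma_j-\gamma_{j-1})/\gamma_n$, and let $\pi_j(x)$ be the point of
$[(1-a_n)\theta_n,1]$ nearest to $\theta_n+xg_j$. Define the deterministic
function
\[
   \Phi_n(x):=\sum_{m\le n}\Lambda(m)\Big\{1-\prod_{r\le n/m}\big(1-\pi_{rm}(x)\big)\Big\}.
\]
It is the mean of $T_n$ when each $j$ is kept independently with probability
$\pi_j(x)$.

\begin{theorem}\label{thm:second}
Assume \eqref{eq:bulk} and \eqref{eq:limits} with $a>0$. Then
\[
   \Big(\frac{T_n-\Phi_n(D_n)}{s_n},\frac{D_n}{d_n}\Big)\tod\big(G(1),\calD(1)\big),
\]
where the two limits are independent.
\end{theorem}

At fixed density, the centering can be replaced by a polynomial in
$W_{a,\theta}$. Let $e_i(h)$ be the $i$th elementary symmetric polynomial in
$1^{a-1},\ldots,h^{a-1}$, and put
\[
   \alpha_i:=1-i(1-a),\qquad
   H_{n,i}:=a^i\sum_{m\le n}\Lambda(m)m^{\alpha_i-1}q^{\fl{n/m}-i}e_i(\fl{n/m}).
\]

\begin{corollary}\label{cor:cascade}
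Fix $a\in(1/2,1)$ and $\theta\in(0,1)$, and take all rows from one infinite
sequence. Write $W=W_{a,\theta}$, and let $I$ be the largest integer with
$\alpha_I>1/2$. Then
\[
   \frac1{\sqrt{n\log n}}\Big(T_n-\Psi_n-\sum_{i=1}^I(-1)^{i-1}H_{n,i}W^i\Big)
   \tod\calN\big(0,g(q)\big),
\]
jointly with $W$, and the limit is independent of $W$. For $1\le i\le I$,
\begin{equation}\label{eq:H}
   \frac{H_{n,i}}{n^{\alpha_i}}\longrightarrow
   \frac{a^i}{\alpha_i}\sum_{h\ge i}q^{h-i}e_i(h)
      \big(h^{-\alpha_i}-(h+1)^{-\alpha_i}\big)\in(0,\infty).
\end{equation}
\end{corollary}

The term $i=1$ gives the limit in \cite[Theorem~2.1(iii)]{WYZ2}. The $i$th
term exceeds the Gaussian scale exactly when $a>1-1/(2i)$. For the elephant
random walk itself, Kubota and Takei \cite{KT} showed that one random term
suffices to expose a Gaussian fluctuation.

\subsection{The boundaries}

\begin{theorem}\label{thm:boundary}
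Let $a_n\to a\in[0,1)$ and $0\le\lambda<\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $n\theta_n\to\lambda$, then $T_{\fl{n\cdot}}/\log n\Rightarrow\Xi$.
Here $\Xi$ is the pure birth process started from $0$ that jumps from $i$ to
$i+1$ at rate $(1-a)\lambda+ai/t$ at time $t$.
\item If $nq_n/\log n\to\lambda$, then, with $\Pi$ a unit-rate Poisson process,
\[
   \Big(\frac{\psi(nt)-T_{\fl{nt}}}{\log n}\Big)_{0\le t\le1}
   \Rightarrow\big(\Pi(\lambda t)-\Pi(\lambda t/2)\big)_{0\le t\le1}.
\]
\end{enumerate}
\end{theorem}

The limits at $t=1$ are due to \cite{AKM} for $a=0$ and to
\cite[Theorems~2.2 and~2.3]{WYZ2} for fixed $a$. Functional Poisson limits for
independent selection are announced in \cite{WYZ1}. Every sequence
$(a_n,\theta_n)$ with $\sup_na_n<1$ has a subsequence covered by
\eqref{eq:flt} or by Theorem~\ref{thm:boundary}, and all our proofs apply along
subsequences. In this sense the list of limits is complete.

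\section{Proof of the main theorem}\label{sec:main-proof}

From now on we write $v,N,\ell$ for $v_n,N_n,\ell_n$. Under \eqref{eq:bulk}
and \eqref{eq:limits},
\begin{equation}\label{eq:scales}
   N\to\infty,\qquad \ell\asymp1+\log(1/\theta_n),\qquad
   \frac{\ell^2N}{s_n^2}=\frac\ell{\log n}\to\beta,\qquad
   \frac{s_n^2}{\log^2n}=\frac{N\ell}{\log n}\to\infty.
\end{equation}
For the last relation, consider separately $\theta_n\le n^{-1/2}$, where
$\ell\ge\frac12\log n$, and $\theta_n>n^{-1/2}$, where $N/\log n\to\infty$.

\subsection{The count process}

Let $\xi_j=X_j-P_j$. Iterating \eqref{eq:model} gives the usual martingale
\[
   \calM_0:=0,\qquad \calM_k:=\frac{D_k}{\gamma_k}=\sum_{j\le k}\frac{\xi_j}{\gamma_j}.
\]
We have $|\xi_j|\le1$ and
\begin{equation}\label{eq:xi}
   \E(\xi_j^2\mid\calF_{j-1})=\tfrac12\E(|\xi_j|\mid\calF_{j-1})=P_j(1-P_j),
   \qquad |P_j(1-P_j)-v|\le|\mu_j|.
\end{equation}
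Jensen's inequality gives $\E P_j(1-P_j)\le v$.

Fix $\bar a\in(1/2,1)$ with $a_n\le\bar a$ for all $n$, and fix
$\nu\in(1,1/\bar a)$. Define $\phi=\phi_n\ge0$ by
\[
   \phi(x)^2:=x+x\int_1^{x\vee1}z^{2a_n-2}\dd z
   =x+x^{2a_n}\int_1^{x\vee1}y^{-2a_n}\dd y.
\]
The function $\phi(x)/\sqrt x$ is nondecreasing, and
$x^{a_n}\le\phi(x)\le Cx^{\bar a}$ for $x\ge1$. If $a=1/2$, both integrals
tend to infinity at $x=N$, by Fatou's lemma. Consequently,
\begin{equation}\label{eq:dn}
   \phi(N)\asymp d_n=o(N),\qquad
   \sqrt N=o(d_n)\ \text{ if }a\ge\tfrac12,\qquad
   N^{a_n}=o(d_n)\ \text{ if }a\le\tfrac12.
\end{equation}

The first lemma requires no assumption on $\theta_n$.

\begin{lemma}\label{lem:count}
For all $x>0$ and $j\le n$,
\begin{equation}\label{eq:Dmax}
   \Big\|\max_{k\le x\wedge n}|D_k|\Big\|_\nu\le C\phi(xv),\qquad
   \|\mu_j\|_\nu\le\frac{C\phi(jv)}j\le\frac{C\phi(N)}{\sqrt{jn}}.
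\end{equation}
Moreover, $\max_{j\le n}|\mu_j|=O_P(v)$, and
$\max_{x_n/v<j\le n}|\mu_j|=o_P(v)$ whenever $x_n\to\infty$.
\end{lemma}

\begin{proof}
We may assume $x\le n$. Let $y=x\wedge v^{-1}$. Since $\E|\xi_j|^\nu\le2v$,
Proposition~\ref{app:mart}(a) gives
\[
   x^{a_n}\Big\|\max_{k\le y}|\calM_k|\Big\|_\nu
   \le Cx^{a_n}\big(vy^{1-a_n\nu}\big)^{1/\nu}.
\]
The right side is $C(xv)^{1/\nu}$ if $xv\le1$ and $C(xv)^{a_n}$ otherwise. In
both cases it is at most $C\phi(xv)$. If $xv>1$, the later increments are
controlled by Doob's $L^2$ inequality and
\[
   x^{2a_n}v\sum_{1/v<j\le x}j^{-2a_n}
   \le(xv)^{2a_n}\Big(1+\int_1^{xv}z^{-2a_n}\dd z\Big)\le2\phi(xv)^2.
\]
As $\gamma_k\asymp k^{a_n}$, this proves \eqref{eq:Dmax}.

Splitting into dyadic intervals, we obtain
\[
   \E\max_{x/v<j\le n}\frac{|\mu_j|}v\le C\sum_{i\ge1}\frac{\phi(2^ix)}{2^ix}.
\]
This is bounded in $n$ for each $x>0$, and it is $O(x^{\bar a-1})$ for
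$x\ge1$. It remains to treat $j\le x/v$ for small $x$. If $\theta_n\le1/2$,
then all these $X_j$ vanish with probability at least $1-2x$, and on that event
$|\mu_j|\le\theta_n\le2v$. If $\theta_n>1/2$, apply the same argument to
$1-X_j$, which satisfies \eqref{eq:model} with $q_n$ in place of $\theta_n$.
\end{proof}

Put $B_n(t):=N^{-1/2}\sum_{j\le nt}\xi_j$. By \eqref{eq:Dmax},
$\E\sum_j|\mu_j|=o(N)$. Hence \eqref{eq:xi} and
Proposition~\ref{app:mart}(c) give $B_n\Rightarrow B$.

For constant parameters, the limits in the next proposition are well known;
see \cite{Heyde,JJQ,BB}. The passage to a stable law at the end of the proof
is the limit of many mutations in the Luria--Delbr\"uck model; see \cite{KA}.

\begin{proposition}\label{prop:count}
We have $\calD_n\Rightarrow\calD$. If $a<1/2$, then
$(B_n,\calD_n)\Rightarrow(B,\calD)$, with $\calD$ built from $B$ as in
\eqref{eq:Dlimit}. If $a\ge1/2$, there are $k_n=o(n)$ and
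$\calF_{k_n}$-measurable variables $Z_n$ such that
\begin{equation}\label{eq:freeze}
   \sup_{0\le t\le1}|\calD_n(t)-t^aZ_n|\toP0.
\end{equation}
\end{proposition}

\begin{proof}
Let $a\ge1/2$. Put $\delta_n=(N/d_n^2)^{1/4}\to0$,
$k_n=\lceil\delta_nn\rceil$, and $Z_n=\gamma_n\calM_{k_n}/d_n$. By Doob's
inequality,
\[
   \E\max_{k_n\le k\le n}\gamma_n^2(\calM_k-\calM_{k_n})^2
   \le C\delta_n^{-2}N=o(d_n^2).
\]
By \eqref{eq:Dmax}, $D_n=O_P(d_n)$ and $\max_{k\le k_n}|D_k|=o_P(d_n)$. Since
$\gamma_{\fl{nt}}/\gamma_n\to t^a$ uniformly, \eqref{eq:freeze} follows. For
$a\ge1/2$ it is therefore enough to find the limit of $\calD_n(1)$.

Let $a\le1/2$. By \eqref{eq:dn}, we can choose $x_n\to\infty$ with
$x_nN^{a_n}=o(d_n)$. Consider the martingale
\[
   Y_n(t):=\frac{\gamma_n}{d_n}\sum_{x_n/v<j\le nt}\frac{\xi_j}{\gamma_j}.
\]
The omitted terms are negligible, because
$\gamma_n\sum_{j\le x_n/v}\E|\xi_j|/\gamma_j\le Cx_nN^{a_n}$. The jumps of
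$Y_n$ are at most $CN^{a_n}/d_n\to0$. By \eqref{eq:xi} and
Lemma~\ref{lem:count}, for $t>0$,
\[
   \langle Y_n\rangle_t=\frac{N^{2a_n}}{d_n^2}\int_1^{Nt}y^{-2a_n}\dd y+o_P(1).
\]
If $a=1/2$, then $\langle Y_n\rangle_1\toP1$, so $\calD_n(1)\tod Z$. If
$a<1/2$, then $\langle Y_n\rangle_t\toP t^{1-2a}/(1-2a)$, and in the same way
$\langle Y_n,B_n\rangle_t\toP t^{1-a}/(1-a)$. Thus
$(B_n,Y_n)\Rightarrow(B,\int_0^\cdot u^{-a}\dd B(u))$. We obtain $\calD_n$ on
multiplying by $\gamma_{\fl{nt}}/\gamma_n$, which is at most one and tends to
$t^a$ locally uniformly on $(0,1]$.

Finally, let $a>1/2$. For large $n$ and $1\le k\le n$,
\begin{equation}\label{eq:tail}
   \big\|\calD_n(1)-\gamma_n\calM_k/d_n\big\|_2\le C(kv)^{1/2-a_n}.
\end{equation}
If $0<\theta<1$, the law of $\calM_k$ for fixed $k$ is continuous in the
parameters. Letting $n\to\infty$ and then $k\to\infty$ gives
$\calD_n(1)\tod(\theta q)^{-a}W_{a,\theta}$. The case $\theta=1$ follows from
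the case $\theta=0$ applied to $1-X_j$.

Suppose then that $\theta=0$. Fix $x\ge1$ and $\lambda>0$, and set
\[
   k=\fl{x/\theta_n},\qquad y_j=\lambda(j\theta_n)^{-a_n},\qquad
   u_j=\frac{y_j}{1+y_j},\qquad \calE_j=(1+y_j)^{-M_j}.
\]
We have $(1+y_j)/(1+y_{j+1})=1+a_nu_{j+1}/j+O(j^{-2})$ and
$P_{j+1}=(1-a_n)\theta_n+a_nM_j/j$. Since $M_j$ is an integer in $[0,j]$,
\begin{align*}
   \E(\calE_{j+1}\mid\calF_j)
   &=\calE_j\Big(\frac{1+y_j}{1+y_{j+1}}\Big)^{M_j}(1-u_{j+1}P_{j+1})\\
   &=\calE_j\big\{1-(1-a_n)\theta_nu_{j+1}+O(M_j^2/j^2+\theta_n^2)\big\}.
\end{align*}
For $j\le k$ we have $y_j\ge\lambda/x$, so
$\calE_jM_j^2\le C_{\lambda,x}M_j$. The expected errors therefore add up to
$O_{\lambda,x}(\theta_n\log k)=o(1)$. Since $\E\calE_1\to1$, iteration gives
the limit of $\E\calE_k$ for every $\lambda$. As $\E M_k\le x$, it follows that
$M_k$ converges in law to a variable $\Xi_x$ with
\[
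   \E(1+\lambda x^{-a})^{-\Xi_x}
   =\exp\Big\{-(1-a)\int_0^x\frac{\lambda\dd y}{\lambda+y^a}\Big\}.
\]
Hence $\gamma_n\calM_k/d_n\tod x^{-a}(\Xi_x-x)$. By \eqref{eq:Dmax} and
Fatou's lemma, these limits are bounded in $L^1$ for $x\ge1$. Given $z>0$,
choose $\lambda=x^a(e^{zx^{-a}}-1)=z+O(x^{-a})$. Then, as $x\to\infty$,
\begin{align*}
   \log\E e^{-zx^{-a}(\Xi_x-x)}
   &=(z-\lambda)x^{1-a}+(1-a)\int_0^x\frac{\lambda^2\dd y}{y^a(\lambda+y^a)}\\
   &\longrightarrow(\alpha-1)z^\alpha\int_0^\infty\frac{w^{\alpha-2}}{1+w}\dd w.
\end{align*}
This is the exponent in \eqref{eq:stable}. Convergence at $2z$ gives uniform
integrability, so every subsequential limit has this Laplace transform. Thus
$x^{-a}(\Xi_x-x)\tod S_a$. By \eqref{eq:tail} and the converging-together
theorem \cite[Theorem~3.2]{Billingsley}, $\calD_n(1)\tod S_a$.
\end{proof}

\subsection{A predictable expansion}

We start from the identity
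\begin{equation}\label{eq:telescope}
   \prod_{r\le h}(1-y_r)-\prod_{r\le h}(1-x_r)
   =\sum_{r\le h}(x_r-y_r)\prod_{i<r}(1-x_i)\prod_{r<i\le h}(1-y_i).
\end{equation}
Define
\[
   J_{m,r}:=\prod_{i<r}(1-X_{im}),\qquad
   c_{k,j}:=\1_{\{j\le k\}}\sum_{rm=j}\Lambda(m)J_{m,r}\,q_n^{\fl{k/m}-r},\qquad
   \bar c_j:=c_{j,j}.
\]
Applying \eqref{eq:telescope} to each term of \eqref{eq:vm}, with $x_r=X_{rm}$
and $y_r=\theta_n$, we obtain
\begin{equation}\label{eq:expansion}
   T_k-\Psi_k=U_k+V_k,\qquad
   U_k:=\sum_jc_{k,j}\xi_j,\qquad V_k:=\sum_jc_{k,j}\mu_j.
\end{equation}
Each $c_{k,j}$ is $\calF_{j-1}$-measurable. Since
$\sum_{m\mid j}\Lambda(m)=\log j$, we have $0\le c_{k,j}\le\bar c_j\le\log n$.

Fix $\chi\ge4$ so large that $1/\nu':=1/\nu+1/\chi<1$. Put
$\epsilon_0=(1-\bar a)/\chi$ and
\[
   w_j:=\sum_{rm=j}\Lambda(m)e^{-\epsilon_0\theta_n(r-1)},\qquad
   F(x):=\frac1{n\ell}\sum_{j\le x}w_j.
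\]

\begin{lemma}\label{lem:coeff}
For $1\le k\le n$,
\begin{equation}\label{eq:variation}
   \|\bar c_k\|_\chi\le w_k\le\log n,\qquad
   \Big\|\sum_j|c_{k,j}-c_{k-1,j}|\Big\|_\chi\le Cw_k.
\end{equation}
Uniformly for $0\le u\le t\le1$,
\begin{equation}\label{eq:F}
   F(nt)\le Ct,\qquad F(nt)-F(nu)\le C(t-u)+o(1).
\end{equation}
For $0<\delta\le1$,
\begin{equation}\label{eq:drift-bound}
   \Big\|\sum_{j\le\delta n}(\bar c_j+\ell)|\mu_j|\Big\|_{\nu'}
   \le C\ell\phi(\delta N)\le C\sqrt\delta\,\ell d_n.
\end{equation}
\end{lemma}

\begin{proof}
Since $P_j\ge(1-\bar a)\theta_n$, successive conditioning gives
$\|J_{m,r}\|_\chi\le e^{-\epsilon_0\theta_n(r-1)}$. This proves the first part
of \eqref{eq:variation}. The integer $\fl{k/m}$ differs from $\fl{(k-1)/m}$
only when $m\mid k$, so
\[
   \sum_j|c_{k,j}-c_{k-1,j}|
   =\bar c_k+\sum_{hm=k}\Lambda(m)\sum_{r<h}\theta_nq_n^{h-1-r}J_{m,r}.
\]
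As $q_n\le e^{-\theta_n}$ and $\epsilon_0\le1/4$, the inner sum has $L^\chi$
norm at most $Ce^{-\epsilon_0\theta_n(h-1)}$. This proves the second part.

Next, $n\ell F(x)=\sum_re^{-\epsilon_0\theta_n(r-1)}\psi(x/r)$, and
\[
   \sum_{r\ge1}\frac{e^{-\epsilon_0\theta_n(r-1)}}r\le C\ell,\qquad
   \sum_{r\ge1}e^{-\epsilon_0\theta_n(r-1)}\le\frac C{\theta_n}=o(n).
\]
The bounds $\psi(y)\le Cy$ and $|\psi(y)-y|\le\epsilon y+C_\epsilon$, valid for
every $\epsilon>0$, now give \eqref{eq:F}. By partial summation, for
$0<b\le1$ and $x\le n$,
\begin{equation}\label{eq:abel}
   \sum_{j\le x}(w_j+\ell)j^{b-1}\le C_b\,\ell x^b.
\end{equation}
For $j\le\delta n$, \eqref{eq:Dmax} gives
$\|\mu_j\|_\nu\le C\phi(\delta N)(j\delta n)^{-1/2}$. H\"older's inequality and
\eqref{eq:abel} with $b=1/2$ prove \eqref{eq:drift-bound}.
\end{proof}

The local average of the coefficients is described by the function
\[
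   \kappa(u):=\begin{cases}
      \ell_*^{-1}\sum_{r\ge1}r^{-1}q^{\fl{r/u}-1},&\theta>0,\\
      1,&\theta=0,
   \end{cases}\qquad 0<u\le1.
\]
It is nondecreasing and takes values in $[0,1]$. Splitting the range of
integration according to $h=\fl{r/u}$ shows that
\begin{equation}\label{eq:K}
   a\int_0^1\kappa(u)u^{a-1}\dd u=K\qquad\text{for }a>0.
\end{equation}

\begin{lemma}\label{lem:averages}
For $0<u\le t\le1$,
\begin{align}
   \frac1{n\ell}\sum_{j\le nu}c_{\fl{nt},j}&\toP\int_0^u\kappa(y/t)\dd y,\label{eq:A}\\
   \frac1{n\ell\log n}\sum_{j\le nu}c_{\fl{nu},j}\,c_{\fl{nt},j}&\toP R(u,t)+\beta u.\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
Suppose first that $\theta>0$, so that $\beta=0$. For fixed $r$ and $x\le1/r$,
we claim that
\begin{equation}\label{eq:Jlln}
   \frac1n\sum_{p\le nx}J_{p,r}\log p\toP q^{r-1}x.
\end{equation}
For $r=1$ this is the prime number theorem. To pass from $r$ to $r+1$, write
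$J_{p,r+1}=J_{p,r}(q_n-\xi_{rp}-\mu_{rp})$. The terms $J_{p,r}\xi_{rp}\log p$
are orthogonal, so their sum has second moment $O(n\log n)$. By
\eqref{eq:Dmax}, $\sum_p\E|\mu_{rp}|\log p=O(d_n)=o(n)$. This proves
\eqref{eq:Jlln}.

In the definition of $c_{k,j}$, keep only the terms in which $r\le r_0$ and $m$
is a prime larger than $r_0$. Each $j$ has at most one such representation.
The discarded terms, summed over $j$, have expectation at most
$Cn\sum_{r>r_0}e^{-\epsilon_0\theta_n(r-1)}+O_{r_0}(\sqrt n)$. Since all
coefficients are at most $\log n$, these terms are negligible in both
\eqref{eq:A} and \eqref{eq:B} as $n\to\infty$ and then $r_0\to\infty$. For each
$r\le r_0$, apply \eqref{eq:Jlln} on the intervals of $x=p/n$ where $\fl{u/x}$
and $\fl{t/x}$ are constant. The primes below $\epsilon n$ contribute
$O(\epsilon)$, and $\log p\sim\log n$ for the others. Thus the two limits,
multiplied by $\ell_*$, are
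\[
   \sum_{r\ge1}\int_0^{u/r}q^{\fl{t/x}-1}\dd x\qquad\text{and}\qquad
   \sum_{r\ge1}\int_0^{u/r}q^{\fl{t/x}-1}q^{\fl{u/x}-r}\dd x.
\]
Substitute $y=rx$ in the first expression, and sum over $r\le\fl{u/x}$ in the
second. This gives \eqref{eq:A} and \eqref{eq:B}.

Now let $\theta=0$. Put $y=n\theta_n$ and
$\tilde c_j=\sum_{p\mid j,\,p>y}\log p$. For $r\le h$ we have
$\E(1-q_n^{h-r}J_{p,r})\le h\theta_n$. We treat separately the higher prime
powers, the primes up to $y$, and the primes above $y$. For every $k\le n$,
\[
   \E\sum_{j\le k}|c_{k,j}-\tilde c_j|
   \le n\sum_{p}\sum_{i\ge2}\frac{\log p}{p^i}
      +\frac C{\theta_n}\sum_{p\le y}\log p
      +n^2\theta_n\sum_{p>y}\frac{\log p}{p^2}=O(n).
\]
Since $\ell\sim\log(1/\theta_n)\to\infty$, we may replace $c_{k,j}$ by
$\tilde c_j$ in both statements. For $x\le n$, Mertens' estimate gives
\[
   \sum_{j\le x}\tilde c_j=\sum_{y<p\le n}\fl{x/p}\log p=x\log(1/\theta_n)+O(n),
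\]
which proves \eqref{eq:A}. Similarly,
\[
   \sum_{j\le x}\tilde c_j^{\,2}=\sum_{y<p\le n}\fl{x/p}\log^2p
   +\sum_{\substack{p,p'>y,\ p\ne p'\\pp'\le n}}\fl{x/(pp')}\log p\log p'.
\]
Removing the integer parts and the condition $p\ne p'$ costs $O(n\log n)$. The
double sum then becomes
$x\sum_{y<p\le n/y}p^{-1}\log p\,\{\log(n/(py))+O(1)\}$. Hence
\[
   \sum_{j\le x}\tilde c_j^{\,2}
   =\frac x2\big\{\log^2n-\log^2y+(\log n-2\log y)_+^2\big\}+O(n\log n).
\]
Take $x=nu$ and $\beta_n=\log(1/\theta_n)/\log n$. After division by
$n\log(1/\theta_n)\log n$, the main term equals
\[
   u\Big\{1-\frac{\beta_n}2+\frac{(2\beta_n-1)_+^2}{2\beta_n}\Big\}
   =u\{\sigma^2(\beta_n)+\beta_n\}.
\]
This proves \eqref{eq:B}.
\end{proof}

The next lemma allows us to average the coefficients against any slowly
varying random weight, adapted or not.

\begin{lemma}\label{lem:smooth}
Let $f_n(1),\ldots,f_n(n)$ be random variables. Suppose that
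$t\mapsto f_n(\fl{nt})$ is $C$-tight on $[\delta,1]$ for each $\delta>0$, and
that
\begin{equation}\label{eq:smooth-hyp}
   \lim_{\delta\downarrow0}\limsup_{n\to\infty}
   \frac1{n\ell}\E\sum_{j\le\delta n}(\bar c_j+\ell)|f_n(j)|=0.
\end{equation}
Then
\[
   \max_{k\le n}\Big|\sum_{j\le k}\big(c_{k,j}-\ell\kappa(j/k)\big)f_n(j)\Big|=o_P(n\ell).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:Aunif}
   \max_{i\le k\le n}\Big|\sum_{j\le i}\big(c_{k,j}-\ell\kappa(j/k)\big)\Big|=o_P(n\ell).
\end{equation}
Divide $(0,n]$ into $h$ equal intervals. For such an interval $A$, let
$\Omega_A=\sum_{k\in A}\sum_j|c_{k,j}-c_{k-1,j}|$, and note that
$\sum_{j\in A}\bar c_j\le\Omega_A$. Moving either $i$ or $k$ across $A$
changes $\sum_{j\le i}c_{k,j}$ by at most $\Omega_A$. By
Lemma~\ref{lem:coeff},
\[
   \limsup_{n\to\infty}\,(n\ell)^{-2}\,\E\max_A\Omega_A^2\le C/h.
\]
Since $\kappa$ is monotone, $n^{-1}\sum_{j\le i}\kappa(j/k)$ is within $O(1/n)$
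of $t\int_0^{u/t}\kappa(y)\dd y$, evaluated at $(u,t)=(i/n,k/n)$. This function
is uniformly continuous on $0\le u\le t\le1$. We obtain \eqref{eq:Aunif} by
using \eqref{eq:A} at the grid points and letting $h\to\infty$.

By \eqref{eq:smooth-hyp}, we may discard the indices $j\le\delta n$. On the
remaining range, replace $f_n$ by a step function on a fixed fine grid. The
error is at most the oscillation of $f_n$ over the grid cells times
$\sum_j(\bar c_j+\ell)=O_P(n\ell)$. The step function has a fixed number of
values, each $O_P(1)$, so \eqref{eq:Aunif} applies to it.
\end{proof}

\subsection{Martingale limits and count projection}

Define
\[
   G_n(t):=\frac1{s_n}\sum_{j\le nt}(c_{\fl{nt},j}-\ell)\xi_j
   =\frac{U_{\fl{nt}}}{s_n}-\sqrt{\frac\ell{\log n}}\,B_n(t).
\]
For each $t$ this is the terminal value of a martingale. It is not a
martingale in $t$, so tightness needs a separate argument.

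\begin{lemma}\label{lem:tight}
The sequence $(G_n)$ is $C$-tight.
\end{lemma}

\begin{proof}
It suffices to consider $U_{\fl{n\cdot}}/s_n$. By Lemma~\ref{lem:count}, we may
fix a large $Q$ and replace $\xi_j$ by the martingale differences
$\hat\xi_j=\xi_j\1_{\{|\mu_j|\le Qv\}}$. Write
$\hat U_k=\sum_jc_{k,j}\hat\xi_j$. In this proof, constants may depend on $Q$.

Let $\zeta_j$ stand for either $\hat\xi_j$ or
$|\hat\xi_j|-\E(|\hat\xi_j|\mid\calF_{j-1})$. By \eqref{eq:xi}, $|\zeta_j|\le1$
and $\E(\zeta_j^2\mid\calF_{j-1})\le Cv$. Put $\epsilon_n=\log^2n/s_n^2\to0$.
Suppose that $f_j$ is predictable, $|f_j|\le\log n$, and
$\|\sum_j|f_j|\|_4\le Cn\ell h$ for some $h\ge\epsilon_n$. Then
Proposition~\ref{app:mart}(b) gives
\begin{equation}\label{eq:fourth}
   \E\Big|\sum_jf_j\zeta_j\Big|^4
   \le C\big\{(vn\ell h\log n)^2+vn\ell h\log^3n\big\}\le Cs_n^4h^2.
\end{equation}

The jumps of $F$ are at most $\log n/(n\ell)\le\epsilon_n$. For $i\ge0$, let
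$k_i=\max\{k\le n:F(k)\le i\epsilon_n\}$. Then
$F(k_{i'})-F(k_i)\le2(i'-i)\epsilon_n$ for $i<i'$, and $k_i=n$ once
$i\ge C/\epsilon_n$. By \eqref{eq:variation} and \eqref{eq:fourth},
\[
   \E|\hat U_{k_{i'}}-\hat U_{k_i}|^4\le Cs_n^4\{(i'-i)\epsilon_n\}^2.
\]
Let $Y_n$ be the polygonal path through the points
$(i\epsilon_n,\hat U_{k_i}/s_n)$. It starts at zero and satisfies
$\E|Y_n(x)-Y_n(y)|^4\le C|x-y|^2$. By Kolmogorov's criterion, $(Y_n)$ is
$C$-tight on bounded intervals.

To control the path between grid points, take
$f_j=\max_{k_i\le k\le k_{i+1}}|c_{k,j}-c_{k_i,j}|$. With the second choice of
$\zeta_j$,
\[
   \max_{k_i\le k\le k_{i+1}}|\hat U_k-\hat U_{k_i}|
   \le\sum_jf_j|\hat\xi_j|\le\Big|\sum_jf_j\zeta_j\Big|+Cv\sum_jf_j.
\]
By \eqref{eq:variation}, $\|\sum_jf_j\|_4\le Cn\ell\epsilon_n$. Also
$vn\ell\epsilon_n=s_n\sqrt{\epsilon_n}$. Hence both terms have fourth moment at
most $Cs_n^4\epsilon_n^2$. There are $O(1/\epsilon_n)$ intervals, so
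\[
   \max_{k\le n}\big|\hat U_k/s_n-Y_n(F(k))\big|\toP0.
\]
Together with \eqref{eq:F}, this proves the lemma.
\end{proof}

\begin{proposition}\label{prop:joint}
We have $(G_n,\calD_n)\Rightarrow(G,\calD)$, with independent limits.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{app:mart}(c) to finitely many values of $G_n$ and
$B_n$. Their summands are bounded by $C\log n/s_n$ and $N^{-1/2}$, which tend
to zero. In all predictable covariations we may replace $P_j(1-P_j)$ by $v$.
Indeed, by \eqref{eq:xi} and $2|xy|\le x^2+y^2$, the error is at most
\[
   \frac{C\log n}{s_n^2}\sum_j(\bar c_j+\ell)|\mu_j|,
\]
whose expectation is $O(d_n/N)=o(1)$ by \eqref{eq:drift-bound}.

Either $\beta=0$ or $\kappa\equiv1$. Lemma~\ref{lem:averages} therefore gives,
for $u\le t$,
\begin{gather*}
   \frac v{s_n^2}\sum_{j\le nu}(c_{\fl{nu},j}-\ell)(c_{\fl{nt},j}-\ell)
   \toP R(u,t)+\beta u-2\beta u+\beta u=R(u,t),\\
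   \frac v{s_n\sqrt N}\sum_{j\le nu}(c_{\fl{nt},j}-\ell)
   \toP\sqrt\beta\int_0^u\{\kappa(y/t)-1\}\dd y=0.
\end{gather*}
With Lemma~\ref{lem:tight}, this shows that $(G_n,B_n)\Rightarrow(G,B)$, where
$G$ is continuous and independent of $B$.

If $a<1/2$, Proposition~\ref{prop:count} shows that in every subsequential
limit of $(G_n,B_n,\calD_n)$ the third coordinate is a function of the second.
This proves the claim in that case.

If $a\ge1/2$, take $k_n$ and $Z_n$ from \eqref{eq:freeze}. By
Lemma~\ref{lem:coeff}, the terms of $G_n(t)$ with $j\le k_n$ have total
variance at most $Ck_n/n+o(1)\to0$. Let $E_n=\{Z_n\le z\}$, where $z$ is a
continuity point of the law of $\calD(1)$ and $\Pp(\calD(1)\le z)>0$. Under
$\Pp(\,\cdot\mid E_n)$, the variables $\xi_j$ with $j>k_n$ are still martingale
differences with the same conditional variances. Convergence in probability
also persists under this conditioning. Hence the finite-dimensional
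distributions of $G_n$, given $E_n$, converge to those of $G$. This and
\eqref{eq:freeze} prove the independence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:smooth} to $f_n(j)=n\mu_j/d_n$. Its hypotheses hold by
Proposition~\ref{prop:count} and \eqref{eq:drift-bound}. Since $\nu'>1$,
\eqref{eq:drift-bound} also gives uniform integrability. Therefore
\[
   \E\max_{k\le n}\Big|V_k-\ell\sum_{j\le k}\kappa(j/k)\mu_j\Big|=o(\ell d_n).
\]
As $\E\mu_j=\E U_k=0$, it follows from \eqref{eq:expansion} that
$\max_k|\E T_k-\Psi_k|=o(\ell d_n)$. Uniformly in $k\le n$, we now have
\[
   T_k-\E T_k=s_nG_n(k/n)+\ell\Sigma_k+o_P(\ell d_n),\qquad
   \Sigma_k:=\sum_{j\le k}\{\xi_j+\kappa(j/k)\mu_j\}.
\]

If $\theta=0$, then $\Sigma_k=D_k$ and $K=1$. If $\theta>0$ and $a<1/2$, then
$\ell\Sigma_k$ and $\ell D_k$ are uniformly $O_P(\ell\sqrt N)=o_P(s_n)$. If
$\theta>0$ and $a\ge1/2$, then $\sum_{j\le k}\xi_j$ is uniformly
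$O_P(\sqrt N)=o_P(d_n)$. In this case \eqref{eq:freeze} gives
$n\mu_j/d_n=a(j/n)^{a-1}Z_n+o_P(1)$ uniformly for $j\ge\delta n$, while
\eqref{eq:drift-bound} controls the indices $j\le\delta n$. By \eqref{eq:K},
\[
   \Sigma_k=Kd_n(k/n)^aZ_n+o_P(d_n)=KD_k+o_P(d_n)
\]
uniformly in $k$. Thus \eqref{eq:main} holds in all cases, and the convergence
statements follow from Proposition~\ref{prop:joint}.

Finally, $\Psi_n=\theta_n\sum_hq_n^{h-1}\psi(n/h)\sim n\theta_n\ell$ by the
prime number theorem, and $b_n=o(N\ell)$ by \eqref{eq:scales} and
\eqref{eq:dn}. This gives the law of large numbers.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phases}]
We use $(\ell d_n/s_n)^2=\ell d_n^2/(N\log n)$. In (i), this ratio tends to
$\beta$ when $a<1/2$, and then $\E\calD(1)^2=1/(1-2a)$. When $a\ge1/2$, its
reciprocal is at most
\[
   \frac{C\log n}{\log(1/\theta_n)\log(n\theta_n)}
   =\frac C{\log(1/\theta_n)}+\frac C{\log(n\theta_n)}\longrightarrow0.
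\]
In (ii), we have $\ell\to1$, $N\sim nq_n$, $R(1,1)=1/2$, and $K=1-2^{-a}$. For
$a=1/2$, argue along subsequences on which $\log(nq_n)/\log n$ converges. In
(iii), the substitution $z=N^x$ gives $d_n^2\sim N\log n\int_0^1e^{cx}\dd x$.
\end{proof}

\section{Proofs of the second-order and boundary limits}\label{sec:other-proofs}

\subsection{Second-order fluctuations}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
For real $x$, define the predictable coefficients
\[
   c_j(x):=\sum_{rm=j}\Lambda(m)J_{m,r}\prod_{r<i\le n/m}\big(1-\pi_{im}(x)\big).
\]
Then $c_j(0)=c_{n,j}$ and $0\le c_j(x)\le\bar c_j$. By \eqref{eq:telescope},
\begin{equation}\label{eq:second}
   T_n-\Phi_n(D_n)=\sum_jc_j(D_n)\xi_j+\sum_jc_j(D_n)\{P_j-\pi_j(D_n)\}.
\end{equation}
Since $D_n=O_P(d_n)$, it suffices to estimate both sums on the event
$\{|D_n|\le Qd_n\}$ for fixed $Q$.

The numbers $g_j$ are nonincreasing, sum to one, and satisfy
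$g_j\le Cn^{-1}(j/n)^{a_n-1}$. Put $\delta_n=N^{-(1+a)/2}$. Since
$d_n=N^{\max(a,1/2)+o(1)}$,
\[
   \eta_n:=\max_{j>\delta_nn}\frac{d_ng_j}v
   \le\frac{Cd_n}N\,\delta_n^{a_n-1}
   =N^{-\min(a,1-a)^2/2+o(1)}\longrightarrow0.
\]
Each factor $1-\pi_i(x)$ is at most $\rho:=1-(1-a_n)\theta_n$, and
$h\rho^{h-1}\le(1-\rho)^{-1}\le C/v$ for all $h$. The function $c_j$ is
continuous and piecewise polynomial, with deterministic break points. Away
from these points,
\begin{equation}\label{eq:derivative}
   |c_j'(x)|\le C\bar c_jg_j/v\le C\eta_n\bar c_j/d_n,\qquad j>\delta_nn.
\end{equation}

Consider the first sum in \eqref{eq:second}. By \eqref{eq:xi} and
Lemma~\ref{lem:coeff},
\[
   \E\sum_{j\le\delta_nn}\bar c_j|\xi_j|\le C\ell\delta_nN=o(\ell\sqrt N)=o(s_n),
   \qquad \E\sum_j\bar c_j^{\,2}\xi_j^2\le Cs_n^2.
\]
For deterministic $x$, the terms $c_j'(x)\xi_j$ are orthogonal. Hence
\[
   \E\sup_{|x|\le Qd_n}\Big|\sum_{j>\delta_nn}\{c_j(x)-c_j(0)\}\xi_j\Big|
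   \le\int_{-Qd_n}^{Qd_n}\Big\|\sum_{j>\delta_nn}c_j'(x)\xi_j\Big\|_2\dd x
   \le CQ\eta_ns_n.
\]
The first sum in \eqref{eq:second} is therefore $U_n+o_P(s_n)$.

For the second sum, put
\[
   \hat\mu_j:=\mu_j-g_jD_n=-g_j\gamma_n(\calM_n-\calM_{j-1}).
\]
Because $P_j\in[(1-a_n)\theta_n,1]$, we have $|P_j-\pi_j(D_n)|\le|\hat\mu_j|$.
For $j>\delta_nn$, we have $g_j|D_n|\le Q\eta_nv$. As $a>0$, it follows that
$P_j-\pi_j(D_n)=\hat\mu_j$ for these $j$ and all large $n$. With $b=a/3$,
\[
   \E\hat\mu_j^2\le\frac{Cv}{j^2}\sum_{i=j}^n(j/i)^{2b}\le\frac{CN}{j^2}(j/n)^{2b}.
\]
The Cauchy--Schwarz inequality and \eqref{eq:abel} now give
\begin{equation}\label{eq:muhat}
   \E\sum_{j\le\delta n}(\bar c_j+\ell)|\hat\mu_j|\le C\delta^b\ell\sqrt N,
   \qquad 0<\delta\le1.
\end{equation}
By \eqref{eq:derivative} and \eqref{eq:muhat}, the second sum in
\eqref{eq:second} equals $\sum_jc_{n,j}\hat\mu_j+o_P(\ell\sqrt N)$. We apply
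Lemma~\ref{lem:smooth} to
\[
   f_n(j)=\frac{n\hat\mu_j}{\sqrt N}
   =-\frac{ng_j}{\sqrt N}\sum_{i=j}^n\frac{\gamma_n}{\gamma_i}\xi_i.
\]
On $[\delta,1]$, we have $ng_{\fl{nt}}\to at^{a-1}$ uniformly, so $C$-tightness
follows from Lemma~\ref{lem:count} and Proposition~\ref{app:mart}(c). Condition
\eqref{eq:smooth-hyp} follows from \eqref{eq:muhat}. Since
$\ell\sqrt N=O(s_n)$, we conclude that
\[
   T_n-\Phi_n(D_n)=s_nG_n(1)+\ell\sum_{j\le n}\{\xi_j+\kappa(j/n)\hat\mu_j\}+o_P(s_n).
\]
If $\theta=0$, the middle term is $\ell D_n(1-\sum_jg_j)=0$. If $\theta>0$, it
is $O_P(\ell\sqrt N)=o_P(s_n)$. Proposition~\ref{prop:joint} completes the
proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cascade}]
Here $W=\calM_\infty/\Gamma(1+a)$ and
$\|\calM_n-\calM_\infty\|_2=O(n^{1/2-a})$. Since
$g_jD_n=(\gamma_j-\gamma_{j-1})\calM_n$, there are variables $Y_n=O_P(1)$ such
that
\[
   |g_jD_n-aWj^{a-1}|\le Y_nj^{-1/2},\qquad j\le n.
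\]
In $\Phi_n(D_n)$, replace $g_jD_n$ by $aWj^{a-1}$. With $h=\fl{n/m}$, the $m$th
product changes by at most $Y_nm^{-1/2}h\rho^{h-1}\le CY_nm^{-1/2}$. The total
change is $O_P(\sqrt n)$.

Work on $\{|W|\le Q\}$. For $m\ge m_0(Q)$, no truncation occurs, and the $m$th
product is
\[
   \prod_{r\le h}\big(q-aW(rm)^{a-1}\big)
   =\sum_{i=0}^h(-aW)^im^{\alpha_i-1}q^{h-i}e_i(h).
\]
As a function of $W\in[-Q,Q]$, its derivative of order $I+1$ is bounded by
\[
   h^{I+1}\rho^{h-I-1}m^{\alpha_{I+1}-1}\le Cm^{-1/2}.
\]
By Taylor's formula, the terms of degree above $I$ contribute $O_Q(\sqrt n)$ in
total. The indices $m<m_0(Q)$ contribute $O_Q(1)$. Therefore
\[
   \Phi_n(D_n)=\Psi_n+\sum_{i=1}^I(-1)^{i-1}H_{n,i}W^i+O_P(\sqrt n).
\]
The limit law follows from Theorem~\ref{thm:second} and $D_n/n^a\toP W$. For
\eqref{eq:H}, group the terms by $h=\fl{n/m}$, and use
Proposition~\ref{app:primes} and dominated convergence.
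\end{proof}

\subsection{The boundaries}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
(i) By \eqref{eq:vm}, $T_j-T_{j-1}=X_j\bar c_j$. Hence, for all $k\le n$,
\begin{equation}\label{eq:sparse}
   0\le M_k\log n-T_k\le\sum_{j\le n}X_j(\log n-\bar c_j).
\end{equation}
Since $\E(1-J_{m,r})\le r\theta_n$,
\[
   \E\sum_{j\le n}(\log n-\bar c_j)
   \le\sum_{j\le n}\log\frac nj+n^2\theta_n\sum_m\frac{\Lambda(m)}{m^2}=O(n).
\]
Insert the predictable indicators $\1_{\{|\mu_j|\le Qv\}}$ in the last sum of
\eqref{eq:sparse}. Its expectation is then $O_Q(n\theta_n)=O_Q(1)$. By
Lemma~\ref{lem:count}, the original sum is $O_P(1)$.

It remains to show that $M_{\fl{n\cdot}}\Rightarrow\Xi$. The sequence $(M_k)$
is a Markov chain. Given $M_{\fl{nu}}=i$, the probability of no further jump up
to time $nt$ is
\[
   \prod_{nu<j\le nt}\Big(1-(1-a_n)\theta_n-\frac{a_ni}{j-1}\Big)
   \longrightarrow e^{-(1-a)\lambda(t-u)}(u/t)^{ai},
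\]
uniformly for $\delta\le u\le t\le1$. Likewise,
$\Pp(M_{\fl{nt}}=0)\to e^{-(1-a)\lambda t}$. Thus the successive rescaled jump
times converge jointly to those of $\Xi$, which are almost surely distinct and
different from $0$ and $1$. The number of jumps is tight because
$\E M_n=n\theta_n$. This proves (i).

(ii) Let $\upsilon_j$ be independent uniform variables on $[0,1]$. Realize the
row as $X_j=\1_{\{\upsilon_j\le P_j\}}$, and set
$X_j^0=\1_{\{\upsilon_j\le\theta_n\}}$. Then $\Pp(X_j\ne X_j^0)=\E|\mu_j|$. Now
$N=O(\log n)$, so $\phi(N)=o(\log n)$. By \eqref{eq:Dmax}, the two rows differ
at some index of the form $p$ or $2p$ with probability at most
\[
   \frac{C\phi(N)}{\sqrt n}\sum_{p\le n}p^{-1/2}=O\Big(\frac{\phi(N)}{\log n}\Big)=o(1).
\]
Some higher prime power is deleted with probability $O(q_n\sqrt n)=o(1)$. Some
prime satisfies $X_p^0=X_{2p}^0=0$ with probability at most $nq_n^2=o(1)$.
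Outside these three events, \eqref{eq:vm} gives
\[
   \psi(k)-T_k=\sum_{k/2<p\le k}(1-X_p^0)\log p\qquad\text{for all }k\le n.
\]
By independence and the prime number theorem, the points $p/n$ with $X_p^0=0$
converge to a Poisson process of rate $\lambda$ on $[0,1]$. In particular,
$\log p/\log n\to1$ in probability, uniformly over these points. A point $x$
contributes the path $\1_{[x,2x)}$. In the limit, all the numbers $x$ and $2x$
are almost surely distinct and different from $0$ and $1$. This gives
convergence in the $J_1$ topology.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Two cases are not settled here. The first is $a_n\to1$. Our estimates use the
bound $P_j\ge(1-\bar a)\theta_n$ and a moment of order $\nu\in(1,1/\bar a)$,
and both degenerate in that limit.

The second concerns Theorem~\ref{thm:second} when $\beta=1$, that is, when
$n\theta_n=n^{o(1)}$. Theorem~\ref{thm:main} gives a nondegenerate limit there.
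However, $G=0$, so the second-order theorem says only that the remainder is
$o_P(s_n)$. The results of \cite{BIM} suggest that, after a suitable centering
by the count, its order is $\sqrt{n\theta_n}\log(n\theta_n)$.

\appendix

\section{Auxiliary estimates and martingale tools}\label{app}

\begin{proposition}[Prime sums and gamma ratios]\label{app:primes}
As $x\to\infty$, we have $\sum_{p\le x}\log p=\psi(x)+O(\sqrt x)\sim x$ and
\begin{gather*}
   \sum_{p\le x}\frac{\log p}p=\log x+O(1),\qquad
   \sum_{p\le x}\frac{\log^2p}p=\frac12\log^2x+O(\log x),\\
   \sum_{p>x}\frac{\log p}{p^2}=O(1/x),\qquad
   \sum_{p\le x}p^{-1/2}=O\Big(\frac{\sqrt x}{\log x}\Big),\qquad
   \sum_{m\le x}\Lambda(m)m^{b-1}\sim\frac{x^b}b\quad(b>0).
\end{gather*}
Uniformly for $a_n\in[0,1]$ and $k\ge1$, we have $\gamma_k\asymp k^{a_n}$ and
$\gamma_k=k^{a_n}\{1+O(1/k)\}/\Gamma(1+a_n)$.
\end{proposition}

These follow from the prime number theorem, Mertens' estimate and partial
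summation \cite[Chapters~4 and~13]{Apostol}, and from Stirling's formula.

\begin{proposition}[Martingale tools]\label{app:mart}
Let $(\zeta_j)$ be martingale differences with respect to $(\calF_j)$.
\begin{enumerate}[label=(\alph*)]
\item For $1<\nu\le2$,
$\E\max_k|\sum_{j\le k}\zeta_j|^\nu\le C_\nu\sum_j\E|\zeta_j|^\nu$.
\item $\E|\sum_j\zeta_j|^4\le
C\,\E\{\sum_j\E(\zeta_j^2\mid\calF_{j-1})\}^2+C\sum_j\E\zeta_j^4$.
\item Let $(\zeta_{n,j})_{j\le n}$ be an array of vector martingale differences
with $|\zeta_{n,j}|\le\epsilon_n$ for constants $\epsilon_n\to0$. Let
$\Sigma_n(t)$ be the sum of their conditional covariance matrices over
$j\le nt$. If $\Sigma_n(1)\toP\Sigma$ for a deterministic $\Sigma$, then
$\sum_j\zeta_{n,j}\tod\calN(0,\Sigma)$. If $\Sigma_n(t)\toP\Sigma(t)$ for every
$t$, with $\Sigma(\cdot)$ deterministic and continuous, then the partial sum
process converges weakly to the continuous centered Gaussian process with
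independent increments and covariance $\Sigma(t)$ at time $t$.
\end{enumerate}
\end{proposition}

Part (a) follows from the inequalities of Doob and Burkholder, and (b) is
Rosenthal's inequality; see \cite[Chapter~2]{HallHeyde}. For (c), see
\cite[Corollary~3.1]{HallHeyde} with the remarks following it, and
\cite[Theorem~7.1.4]{EK}.

\begin{thebibliography}{99}

\bibitem{AKM}
G. Alsmeyer, Z. Kabluchko and A. Marynych, Limit theorems for the least common
multiple of a random set of integers, \emph{Trans. Amer. Math. Soc.}
\textbf{372} (2019), 4585--4603.

\bibitem{Apostol}
T. M. Apostol, \emph{Introduction to Analytic Number Theory}, Springer, 1976.

\bibitem{BB}
E. Baur and J. Bertoin, Elephant random walks and their connection to
P\'olya-type urns, \emph{Phys. Rev. E} \textbf{94} (2016), 052134.

\bibitem{Billingsley}
P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

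\bibitem{BIM}
D. Buraczewski, A. Iksanov and A. Marynych, A Brownian weak limit for the least
common multiple of a random $m$-tuple of integers, arXiv:2004.05643.

\bibitem{CRSZ}
J. Cilleruelo, J. Ru\'e, P. \v{S}arka and A. Zumalac\'arregui, The least common
multiple of random sets of positive integers, \emph{J. Number Theory}
\textbf{144} (2014), 92--104.

\bibitem{DF}
Z. Drezner and N. Farnum, A generalized binomial distribution,
\emph{Comm. Statist. Theory Methods} \textbf{22} (1993), 3051--3063.

\bibitem{EK}
S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and
Convergence}, Wiley, 1986.

\bibitem{HallHeyde}
P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application},
Academic Press, 1980.

\bibitem{Heyde}
C. C. Heyde, Asymptotics and criticality for a correlated Bernoulli process,
\emph{Aust. N. Z. J. Stat.} \textbf{46} (2004), 53--57.

\bibitem{JJQ}
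B. James, K. James and Y. Qi, Limit theorems for correlated Bernoulli random
variables, \emph{Statist. Probab. Lett.} \textbf{78} (2008), 2339--2345.

\bibitem{KA}
P. Keller and T. Antal, Mutant number distribution in an exponentially growing
population, \emph{J. Stat. Mech.} (2015), P01011.

\bibitem{KT}
N. Kubota and M. Takei, Gaussian fluctuation for superdiffusive elephant random
walks, \emph{J. Stat. Phys.} \textbf{177} (2019), 1157--1171.

\bibitem{WYZ1}
S. Wang, G. Yang and W. Zhou, Functional limit theorems for random least common
multiples, arXiv:2607.08129.

\bibitem{WYZ2}
S. Wang, G. Yang and W. Zhou, Phase transitions for random least common
multiples with memory, arXiv:2611.11301.

\end{thebibliography}

\end{document}
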